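# The closure of a finitely presented subgroup of Thompson's group $F$ is of type $F_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golan proved that types $\mathrm{FP}_2$ and $F_\infty$ are equivalent for closed subgroups of $F$ with finitely many orbits on the dyadic rationals, and conjectured that they are equivalent for all closed subgroups. We prove more: the closure of every subgroup of $F$ of type $\mathrm{FP}_2$ is of type $F_\infty$. We also characterize dynamically the finitely presented closed subgroups of $F$, and show that finite presentability is decidable for all finitely generated closed subgroups.

## 1. Introduction

Thompson's group $F$ is the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes powers of $2$. Let $\mathcal D$ be the set of dyadic rationals in $[0,1]$. The *closure* $\operatorname{Cl}(G)$ of $G\le F$ consists of the $f\in F$ that agree with an element of $G$ on each interval of some finite subdivision of $[0,1]$ at dyadic points. The group $G$ is *closed* if $G=\operatorname{Cl}(G)$.

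### Known results

The group $F$ is of type $F_\infty$ [BG]. For every $n\geq 1$ it has subgroups of type $F_n$ that are not of type $\mathrm{FP}_{n+1}$ [BGK]. Golan-Polak and Sapir proved that the closure of a finitely generated subgroup is finitely generated [GoS].

The strongest previous result on higher finiteness properties of closed subgroups is due to Golan [Go], building on Guba and Sapir [GuS]. It concerns a finitely generated closed subgroup $H$ **with finitely many orbits on $\mathcal D$**, that is, with full core. For such $H$, type $\mathrm{FP}_2$, type $F_\infty$, and having finitely many orbits on $\mathcal D^2$ are equivalent, and these conditions are decidable.

Without the hypothesis on orbits, this criterion fails even for cyclic groups. The expectation that $\mathrm{FP}_2$ still implies $F_\infty$ is stated, and left open, in [Go, §1].

### New results

**Theorem 1.** *If $G\le F$ is of type $\mathrm{FP}_2$, then $\operatorname{Cl}(G)$ is of type $F_\infty$. The same conclusion holds if $G$ is a quotient of a group of type $\mathrm{FP}_2$ with no non-abelian free subgroup.*

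Here $G$ need not be closed, and nothing is assumed about its orbits.

The general criterion needs some definitions. Call $x\in(0,1)$ a *fixed breakpoint* of $h\in F$ if $x$ is a breakpoint of $h$ and $h(x)=x$. For a closed subgroup $H$, put
$$B=B(H)=\{0,1\}\cup\{\text{fixed breakpoints of elements of }H\}.$$
This is an $H$-invariant subset of $\mathcal D$.

- A *gap* is a component $(\alpha,\beta)$ of $[0,1]\setminus\overline B$.
- A gap is an *atom* if both endpoints lie in $B$, and a *bridge* if neither does.
- A bridge $(\alpha,\beta)$ is *odd* if some $t\in H$ fixes $\alpha$ and $\beta$ and satisfies $t'(\alpha)<1<t'(\beta)$.

**Theorem 2.** *For every finitely generated closed subgroup $H\le F$, the following are equivalent.*

1. *$H$ is of type $\mathrm{FP}_2$.*
2. *$H$ is finitely presented.*
3. *$H$ is of type $F_\infty$.*
4. *$H$ has no odd bridge and has finitely many orbits on $B^2$.*
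5. *$H$ has no odd bridge and has finitely many orbits on $B^n$ for every $n$.*
6. *$H$ is isomorphic to a retract of a finitely generated closed subgroup of $F$ with finitely many orbits on $\mathcal D^2$.*

If $H$ has finitely many orbits on $\mathcal D$, then $B=\mathcal D$ and there are no gaps, so (4) becomes Golan's criterion. In general the condition on bridges cannot be omitted (Example 5.2).

**Theorem 3.** *There is an algorithm which, given finitely many elements generating $G\le F$, decides whether $\operatorname{Cl}(G)$ is finitely presented. If it is, the algorithm computes a finite presentation.*

**Corollary 4.** *A closed subgroup of $F$ of type $\mathrm{FP}_2$ is either free abelian or contains a copy of $F$.*

The proof has two main parts. In §3, assuming that there is no odd bridge, we put a new dyadic structure on $B$. This makes $H$ a retract of a group to which [Go] applies. In §4 we prove two obstructions to type $\mathrm{FP}_2$ that do not require closedness.

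## 2. Preliminaries

Maps are composed from right to left, and logarithms are to base $2$. We write $F[J]$ for the subgroup of $F$ supported in an interval $J$. An *orbital* of $g$ is a component of the set of points moved by $g$.

A *standard interval* is an interval $[k/2^n,(k+1)/2^n]\subseteq[0,1]$. The one with binary address $u$ is written $[u]$. We say that $g\in F$ is *regular* on a standard interval if it maps that interval affinely onto a standard interval. Each $g\in F$ is regular on all but finitely many standard intervals.

We use the following elementary facts.

- *Chain rule* (compare [BBH, Lemma 2.2]). If $s_m\cdots s_1$ has a breakpoint at $x$, then $s_i\cdots s_1(x)$ is a breakpoint of $s_{i+1}$ for some $0\le i<m$.
- *Gluing.* If two elements of a closed group agree at a dyadic point $c$, the group contains the map equal to the first on $[0,c]$ and to the second on $[c,1]$.
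- Every one-sided germ of an element of $\operatorname{Cl}(G)$ is a germ of an element of $G$.

### Quoted results

The group $F$ has no non-abelian free subgroup [BrS], and type $F_\infty$ passes to retracts. We also use the following.

**(Q1)** [GoS, Theorem 1.4 and Remark 5.13]. If $G\le F$ is finitely generated, so is $\operatorname{Cl}(G)$. Generators of $\operatorname{Cl}(G)$ can be computed from generators of $G$.

In (Q2) and (Q3), $L\le F$ is finitely generated and closed, with finitely many orbits on $\mathcal D$.

**(Q2)** [Go, Theorems A and B, Corollary 8.7]. The group $L$ is of type $F_\infty$ if and only if it has finitely many orbits on $\mathcal D^2$. This is decidable from generators of $L$. When it holds, one can compute a finite presentation of $L$ whose generators are explicit elements of $F$.

**(Q3)** [Go, Theorem A, Proposition 8.2, Lemma 6.3]. Suppose $L$ has infinitely many orbits on $\mathcal D^2$. Then there is an interval $I=(a,b)$ with two properties:

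- its $L$-translates are pairwise equal or disjoint;
- the image of $\operatorname{Stab}_L(I)$ under $f\mapsto(\log f'(a^+),\log f'(b^-))$ is generated by a single vector, both of whose coordinates are nonzero.

**(Q4)** [Go, §2.4, Lemmas 2.18 and 2.22]. From finitely many generators of a closed group $H$ one can compute a finite deterministic automaton over $\{0,1\}$, the *core*. Each state has either both outgoing transitions or none; in the latter case it is a *leaf*. Two readable words $u,v$ lead to the same state if and only if some element of $H$ maps $[u]$ affinely onto $[v]$. If $u$ leads to a leaf, no two distinct interior points of $[u]$ lie in the same $H$-orbit.

Statement (Q4) is needed only for Theorem 3.

### The structure of gaps

Until the end of §3, $H$ is a closed subgroup with a finite symmetric generating set $S$. Two standard intervals have the same *type* if an element of $H$ maps one affinely onto the other.

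**Lemma 2.1.**

(a) *$H$ has finitely many orbits on $B$.*

(b) *The standard intervals whose interiors meet $B$ have finitely many types.*

(c) *A dyadic $x\in(0,1)$ lies in $B$ if and only if some $h\in H$ fixes $x$ with a one-sided slope different from $1$. Moreover, $\overline B\cap\mathcal D=B$.*

*Proof.* (a) By the chain rule, every point of $B\setminus\{0,1\}$ is in the orbit of a breakpoint of a generator.

(b) Suppose the interior of a standard interval $I$ contains a breakpoint of $s_m\cdots s_1$, where $s_i\in S$. Then there is a first $i$ such that $s_{i+1}$ is not regular on $s_i\cdots s_1(I)$. This interval is standard and has the type of $I$. There are only finitely many standard intervals on which some generator is not regular.

(c) For the first statement, one direction is immediate and the other follows by gluing $h$ to the identity at $x$. Now suppose $B$ accumulates at a dyadic $x$, say from the right. By (b), two of the standard intervals $[x,x+2^{-n}]$ have the same type. So some $h\in H$ fixes $x$ with $h'(x^+)\ne1$, and $x\in B$. ∎

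Thus the endpoints of a bridge $(\alpha,\beta)$ are not dyadic, and every element of $F$ is affine near each of them. The set $B$ accumulates at $\alpha$ from the left and at $\beta$ from the right.

For a gap $z$, let $H_z$ be its stabilizer and $K_z$ the group of restrictions of $H_z$ to $z$. Since $H$ permutes the gaps, an element fixing one endpoint of $z$ lies in $H_z$. For a bridge $z$, let $C(z)$ be the smallest standard interval containing $z$. Its interior contains $\overline z$, and its midpoint lies in $z$.

**Lemma 2.2.** *Let $z=(\alpha,\beta)$ be a gap.*

(a) *If $h\in H_z$ has $h'(\alpha^+)=1$ or $h'(\beta^-)=1$, then $h$ is the identity on $z$. Hence $K_z$ is trivial or infinite cyclic.*

(b) *If $z$ is a bridge, then $K_z$ is infinite cyclic.*

(c) *On the set of bridges, the map $z\mapsto C(z)$ is injective and its values have finitely many types. If $g\in H$ is regular on $C(z)$, then $gC(z)=C(gz)$.*

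*Proof.* (a) The element $h$ is the identity near one end of $z$. If this interval of fixed points ended inside $z$, it would end at a fixed breakpoint of $h$, whereas $z\cap B=\varnothing$. So $h\mapsto\log h'(\alpha^+)$ embeds $K_z$ in $\mathbb Z$.

(b) Every sufficiently small standard interval $I\ni\alpha$ has interior meeting $B$ and satisfies $\max(\overline B\cap I)=\alpha$. Two such intervals have the same type. An element mapping one affinely onto the other fixes $\alpha$ with slope different from $1$.

(c) The bridge $z$ is the gap containing the midpoint of $C(z)$. This gives injectivity and the last statement. The interior of $C(z)$ meets $B$, so Lemma 2.1(b) applies. ∎

By (a), every gap meets infinitely many orbits of dyadic points. So if $H$ has finitely many orbits on $\mathcal D$, there are no gaps and $B=\mathcal D$, as claimed in §1.

## 3. Changing the dyadic structure

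**In this section $H$ has no odd bridge.**

### 3.1. A level function

All functions here are integer-valued functions on $B$, and $\mathbf 1_J$ is the indicator function of $B\cap J$. A *step function* is a finite integer combination of functions $\mathbf 1_{\{a\}}$ and $\mathbf 1_{(a,b)}$ with $a,b\in B$. Write $f_1\approx f_2$ if $f_1-f_2$ is a step function. This relation is preserved by precomposition with elements of $H$.

For a bridge $z=(\alpha,\beta)$ and $g\in H$, put
$$\theta_z=\mathbf 1_{(\beta,1]},\qquad j(g,z)=\log g'(\beta)-\log g'(\alpha).$$
Then $\theta_{gz}\circ g=\theta_z$ and $j(fg,z)=j(f,gz)+j(g,z)$. For $a,b\in B$ with $a<\alpha$ and $b>\beta$,
$$\mathbf 1_{(a,\alpha)}\approx-\theta_z,\qquad \mathbf 1_{(\beta,b)}\approx\theta_z.\tag{3.1}$$

Let $d(x)=n$ when $x=k/2^n$ in lowest terms. We claim that
$$d\circ g-d\;\approx\;-\sum_{z\text{ a bridge}}j(g,z)\,\theta_z.\tag{3.2}$$
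If $x$ is the midpoint of a standard interval on which $g$ is regular, then $d(gx)-d(x)=-\log g'(x)$. This covers all but finitely many $x\in B$. Away from breakpoints, $\log g'$ is a constant plus the sum, over the breakpoints $c$ of $g$, of the jump of $\log g'$ at $c$ times $\mathbf 1_{(c,1]}$. By Lemma 2.1(c), each $c$ lies in $B$ or in a gap. If $c$ lies in $B$, or in a gap with an endpoint in $B$, then $\mathbf 1_{(c,1]}$ is a step function. If $c$ lies in a bridge $z$, then $\mathbf 1_{(c,1]}=\theta_z$. This proves (3.2).

We now correct $d$ so as to cancel the right side of (3.2).

**Lemma 3.1.** *There is a function $\ell\colon B\to\mathbb Z$ with $\ell\ge d$, $\ell(0)=\ell(1)=0$, and $\ell\circ g\approx\ell$ for all $g\in H$.*

*Proof.* **Step 1: one bridge.** Choose a representative $z_0=(\alpha,\beta)$ of an orbit of bridges. Since $z_0$ is not odd, Lemma 2.2 gives $t\in H_{z_0}$ generating $K_{z_0}$ with
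$$t'(\alpha)=2^{-p},\qquad t'(\beta)=2^{-q},\qquad p,q\ge1.$$
Choose $a<\alpha$ and $b>\beta$ in $B$ so that $t$ is affine on $[a,\alpha]$ and on $[\beta,b]$. Then $t^ia\uparrow\alpha$ and $t^ib\downarrow\beta$. Hence
$$\psi=q\sum_{i\ge0}\mathbf 1_{(t^ia,\,\alpha)}+p\sum_{i\ge0}\mathbf 1_{(\beta,\,t^ib)}$$
is finite at every point of $B$. We claim that
$$\psi\circ k-\psi\approx j(k,z_0)\,\theta_{z_0}\qquad(k\in H_{z_0}).\tag{3.3}$$

For $k=t$, the left side is $q\mathbf 1_{(t^{-1}a,\alpha)}+p\mathbf 1_{(\beta,t^{-1}b)}\approx(p-q)\theta_{z_0}$, and $j(t,z_0)=p-q$.

If $k$ is the identity on $z_0$, then it is the identity near $\overline{z_0}$ and $j(k,z_0)=0$. It changes only finitely many terms of $\psi$, and by (3.1) it changes each of them by a step function.

The elements satisfying (3.3) form a subgroup, so these two cases prove the claim.

**Step 2: its orbit.** For $z=gz_0$, let $\Phi_z$ be the $\approx$-class of
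$$\psi\circ g^{-1}+j(g,z_0)\,\theta_z.$$
By (3.3) and the cocycle identity for $j$, this class is unchanged when $g$ is replaced by $gk$ with $k\in H_{z_0}$. Doing this for every orbit defines $\Phi_z$ for all bridges. The cocycle identity also gives
$$\Phi_{fz}\circ f-\Phi_z\approx j(f,z)\,\theta_z\qquad(f\in H).\tag{3.4}$$

**Step 3: representatives.** The class $\Phi_z$ has a nonnegative representative supported in the interior of $C(z)$. Indeed, choose $n$ so that $gt^na$ and $gt^nb$ lie in that interior. By (3.1), for some integer $m$ the class $\Phi_z$ contains
$$q\sum_{i\ge n}\mathbf 1_{(gt^ia,\,g\alpha)}+p\sum_{i\ge n}\mathbf 1_{(g\beta,\,gt^ib)}+m\,\theta_z.\tag{3.5}$$
Replace $m\theta_z$ by $m\mathbf 1_{(g\beta,gt^nb)}$ if $m\ge0$, and by $|m|\mathbf 1_{(gt^na,g\alpha)}$ if $m<0$.

Choose such a representative $\varphi_z$ for one bridge $z$ for each type of $C(z)$. If $f\in H$ maps $C(z)$ affinely onto $C(z')$, then $fz=z'$ and $j(f,z)=0$. By (3.4), the function $\varphi_{z'}=\varphi_z\circ f^{-1}$ represents $\Phi_{z'}$. It depends only on $f|_{C(z)}$, so it is independent of the choice of $f$.

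This defines $\varphi_z$ for every bridge, and
$$\varphi_{fz}\circ f=\varphi_z\quad\text{whenever $f\in H$ is regular on }C(z).\tag{3.6}$$

**Step 4: the sum.** Put $\ell=d+\sum_z\varphi_z$. The sum is finite at each point, because a dyadic point is interior to only finitely many standard intervals. For $g\in H$,
$$\ell\circ g-\ell=(d\circ g-d)+\sum_z(\varphi_{gz}\circ g-\varphi_z).$$
By (3.6) and Lemma 2.2(c), only finitely many terms of this sum are nonzero. By (3.2) and (3.4), the total is a step function. ∎

### 3.2. New coordinates

Order $B$ by increasing value of $\ell$, breaking ties from left to right, and denote this order by $\prec$. Since $\ell\ge d$, each point has finitely many predecessors. The first two points are $0$ and $1$.

Define $\iota\colon B\to\mathcal D$ by induction along $\prec$. Put $\iota(0)=0$ and $\iota(1)=1$. For any other $c$, put
$$\iota(c)=\tfrac12\bigl(\iota(a)+\iota(b)\bigr),$$
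where $a$ and $b$ are the nearest $\prec$-predecessors of $c$ on its left and right. The map $\iota$ is strictly increasing for the usual order.

A *tile* is an interval $T=[a,b]$, with $a<b$ in $B$, such that $a$ and $b$ both precede every point of $B\cap(a,b)$. Equivalently, $a$ and $b$ are neighbours in some finite initial segment of $\prec$. By induction on that segment, $\widehat T=[\iota a,\iota b]$ is a standard interval.

If the interior of a tile $T$ meets $B$, the $\prec$-first point of $B$ in it splits $T$ into two tiles. These correspond to the two halves of $\widehat T$. The tiles that do not split are exactly the closures of atoms. For an atom $z$, write $\hat z$ for the corresponding standard interval. Descending through successive halves shows that
$$\text{every dyadic point lies either in $\iota(B)$ or in the interior of exactly one }\hat z.\tag{3.7}$$

**Lemma 3.2.** *For each $g\in H$ there is a unique $\bar g\in F$ such that $\bar g\iota=\iota g$ on $B$ and $\bar g$ is affine on every $\hat z$. The map $g\mapsto\bar g$ is a homomorphism.*

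*Proof.* Uniqueness follows from (3.7), and it implies the homomorphism property once existence is known.

By Lemma 3.1 there is a finite set $P\subseteq B$, containing $0$ and $1$, such that $\ell\circ g-\ell$ is constant on $B\cap(c,c')$ for all consecutive $c,c'\in P$. So $g$ preserves $\prec$ on each such set. Choose finite initial segments
$$Q'\supseteq g(P)\qquad\text{and}\qquad Q\supseteq g^{-1}(Q').$$
The points of $Q$ cut $[0,1]$ into tiles $T_1,\dots,T_m$.

We claim that each $gT_i$ is a tile. Let $a$ be an endpoint of $T_i$, and let $x\in B$ be an interior point. Then $a\prec x$ and $gx\notin Q'$. If $a\in P$, then $ga\in Q'$, so $ga\prec gx$. If $a\notin P$, then $a$ and $x$ lie between the same two consecutive points of $P$, so again $ga\prec gx$. This proves the claim.

The intervals $\widehat{T_i}$ and the intervals $\widehat{gT_i}$ therefore form two subdivisions of $[0,1]$ into standard intervals. Let $\bar g\in F$ map each $\widehat{T_i}$ affinely onto $\widehat{gT_i}$.

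If $c\in B$ is interior to $T_i$, then $g$ maps the nearest predecessors of $c$ on its left and right to those of $gc$. Induction along $\prec$ now gives $\bar g\iota=\iota g$. Every atom lies in some $T_i$, so $\bar g$ is affine on every $\hat z$. ∎

### 3.3. The enveloping group

Put
$$\widehat H=\{f\in F:\ f\iota=\iota g\text{ on $B$ for some }g\in H\}.$$
Using (3.7), define $\pi\colon\mathcal D\to B$ as follows. Put $\pi(\iota b)=b$ for $b\in B$, and let $\pi(c)$ be the left endpoint of $z$ when $c$ is interior to $\hat z$. The map $\pi$ is nondecreasing, and $f\iota=\iota g$ implies $\pi f=g\pi$.

**Theorem 3.3.** *Let $H$ be a finitely generated closed subgroup with no odd bridge.*

(a) *$\widehat H$ is finitely generated and closed, with finitely many orbits on $\mathcal D$.*

(b) *$\widehat H$ has finitely many orbits on $\mathcal D^2$ if and only if $H$ has finitely many orbits on $B^2$.*

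(c) *$H$ is isomorphic to a retract of $\widehat H$.*

*Proof.* Let $\mathcal A$ be the set of atoms and let $\bar H=\{\bar g:g\in H\}$. An element of $F$ fixing $\iota(B)$ pointwise preserves every $\hat z$. It is the identity on all but finitely many of them, since it has finitely many breakpoints. By (3.7) and Lemma 3.2,
$$\widehat H=\Bigl(\bigoplus_{z\in\mathcal A}F[\hat z]\Bigr)\rtimes\bar H\;\cong\;F\wr_{\mathcal A}\bar H,\tag{3.8}$$
where each $F[\hat z]$ is identified with $F$ by an affine map.

(a) An atom is determined by its left endpoint, so $H$ has finitely many orbits on $\mathcal A$ by Lemma 2.1(a). Hence $\widehat H$ is finitely generated. Since $F[\hat z]$ is transitive on the interior dyadic points of $\hat z$, there are finitely many orbits on $\mathcal D$.

To prove closedness, suppose $f\in F$ agrees with $f_i\in\widehat H$ on $[c_{i-1},c_i]$, where $0=c_0<\dots<c_m=1$ are dyadic. Choose $g_i\in H$ with $f_i\iota=\iota g_i$. Then
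$$g_i(\pi c_i)=\pi f(c_i)=g_{i+1}(\pi c_i).$$
By gluing, some $g\in H$ agrees with $g_i$ on $[\pi c_{i-1},\pi c_i]$ for every $i$. It satisfies $f\iota=\iota g$, so $f\in\widehat H$.

(b) The $\widehat H$-orbits on $\iota(B)^2$ correspond bijectively to the $H$-orbits on $B^2$. This gives one implication.

For the other, recall that $F[\hat z]$ is transitive on increasing pairs of interior dyadic points of $\hat z$. So the orbit of a dyadic pair $x<y$ is determined by the $H$-orbit of $(\pi x,\pi y)$ and by which of $x,y$ lie in $\iota(B)$.

(c) For an atom $z$, gluing identifies $K_z$ with the subgroup of $H$ supported in $z$. The kernel $M$ of $g\mapsto\bar g$ is the pointwise stabilizer of $B$.

An element of $M$ has slope $1$ at each point of $\overline B\setminus B$. By Lemma 2.2(a), it is the identity on every gap that is not an atom. It is also the identity on every atom containing none of its breakpoints. Thus
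$$M=\bigoplus_{z\in\mathcal A'}K_z,\qquad\mathcal A'=\{z\in\mathcal A:K_z\cong\mathbb Z\}.$$

To split the extension, we choose charts as in [Go, Lemma 6.12]. Fix an atom $z_0$ in each orbit. For each $z$ in that orbit choose a homeomorphism $c_z\colon z_0\to z$, the restriction of an element of $H$, so that
$$gc_z=c_{gz}\quad\text{whenever $g\in H$ is affine on }z.$$
To do this, call two atoms equivalent if an element of $H$ maps one affinely onto the other. Choose $c_z$ for one atom in each class, and transport it by the affine maps.

Let $H_0=\{g\in H:gc_z=c_{gz}\text{ for all }z\in\mathcal A\}$. This is a subgroup with $H_0\cap M=1$. A given $g\in H$ violates $gc_z=c_{gz}$ for only finitely many atoms. Replacing $g$ by $c_{gz}c_z^{-1}$ on those atoms gives an element of $H_0\cap gM$. Therefore $H=M\rtimes H_0$, and the charts give an isomorphism
$$H\cong\mathbb Z\wr_{\mathcal A'}\bar H.\tag{3.9}$$

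Let $x_0,x_1$ be the standard generators of $F$. Killing $x_1$ retracts $F$ onto $\langle x_0\rangle\cong\mathbb Z$. Apply this retraction in the coordinates $\mathcal A'$ of (3.8), and kill the other coordinates. This retracts $\widehat H$ onto a copy of (3.9). ∎

## 4. Two obstructions to type $\mathrm{FP}_2$

In this section $\Gamma$ is a group of type $\mathrm{FP}_2$ with no non-abelian free subgroup. It acts on $[0,1]$ through a homomorphism to $F$ with image $G$. Put $H=\operatorname{Cl}(G)$, which is finitely generated by (Q1), and $B=B(H)$.

The first lemma is a version of the argument of Bieri and Strebel [BiS], with a Lipschitz function in place of a character.

Let $S$ be a finite symmetric generating set of $\Gamma$, and let $N\le\Gamma$. Call $\lambda\colon\Gamma\to\mathbb R$ *admissible* if:

- $\lambda(1)=0$;
- $\lambda(gn)=\lambda(g)$ for all $g\in\Gamma$ and $n\in N$;
- $|\lambda(sg)-\lambda(g)|$ is bounded over $s\in S$ and $g\in\Gamma$.

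Let $N_r^+$ be the set of $n\in N$ that can be written as $s_m\cdots s_1$, with $s_i\in S$, so that $\lambda(s_i\cdots s_1)\ge-r$ for all $i$. Define $N_r^-$ in the same way using $\lambda(s_i\cdots s_1)\le r$.

**Lemma 4.1.** *If $\lambda$ is admissible and $r$ is large enough, there are no $u\in N_r^+$ and $v\in N_r^-$ such that $u^k\notin N_r^-$ and $v^k\notin N_r^+$ for all $k\ne0$.*

*Proof.* Take the Cayley graph with edges joining $g$ to $sg$, on which $\Gamma$ acts by right multiplication. Since $\Gamma$ is of type $\mathrm{FP}_2$, there is $R$ such that attaching discs along all closed paths of length at most $R$ gives a complex $X$ with $H_1(X)=0$.

Let $X^+$ and $X^-$ be the full subcomplexes on the vertices with $\lambda\ge-r$ and $\lambda\le r$, respectively. The variation of $\lambda$ on a cell is uniformly bounded, so $X=X^+\cup X^-$ for large $r$.

Form a bipartite graph $\mathcal T$ with a vertex for each component of $X^+$, a vertex for each component of $X^-$, and an edge for each component of $X^+\cap X^-$. The Mayer–Vietoris sequence
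$$0\to H_0(X^+\cap X^-)\to H_0(X^+)\oplus H_0(X^-)\to H_0(X)\to0$$
shows that $\mathcal T$ is a tree. The group $N$ acts on it.

Let $e$ be the edge given by the component containing $1$, and let $x^+,x^-$ be its endpoints. Then $N_r^\pm$ is the stabilizer of $x^\pm$ in $N$. Let $\mathcal T^\pm$ be the component containing $x^\pm$ after the interior of $e$ is removed.

Suppose $u$ and $v$ exist. Every nonzero power of $u$ fixes $x^+$ and moves $e$, so it maps $\mathcal T^-$ into $\mathcal T^+$. Likewise, every nonzero power of $v$ maps $\mathcal T^+$ into $\mathcal T^-$. By ping-pong, $\langle u,v\rangle$ is free of rank two, a contradiction. ∎

The next lemma turns fixed breakpoints in $H$ into fixed breakpoints in $G$. It uses the commutator technique of [BrS].

**Lemma 4.2.** *Let $D=(a,b)$ be an orbital of $t\in\Gamma$ that meets $B$. Then there are $x\in D$ and $u\in\Gamma$ such that $u$ has a breakpoint at $x$ and acts as the identity on $[x,b]$. The symmetric statement holds with $[a,x]$.*

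*Proof.* Let $c\in B\cap D$. Since germs of $H$ are germs of $G$, some $g\in\Gamma$ fixes $c$ with a one-sided slope different from $1$. Put
$$A=\langle t,g\rangle,\qquad E=\bigcup_{f\in A}fD.$$
Since $tD=D$ and $gD\cap D\ne\varnothing$, the set $E$ is an $A$-invariant open interval.

The boundary of the fixed set of $g$ is finite and contains $c$, whose $t$-orbit is infinite. So $t$ and $g$ do not commute on $E$. Their commutator $w$ is therefore nontrivial on $E$. It is the identity near both ends of $E$, because $t$ and $g$ fix these ends.

Hence the supremum $x_*$ of the points of $E$ moved by $w$ lies in $E$ and is a breakpoint of $w$. Choose $f\in A$ with $x=fx_*\in D$, and put $u=fwf^{-1}$. ∎

**Proposition 4.3.** *$H$ has no odd bridge.*

*Proof.* Suppose $z=(\alpha,\beta)$ is an odd bridge. Take an element of $H$ witnessing this, and choose $t\in\Gamma$ with the same germ at $\alpha$. By Lemma 2.2(a) the two agree on $z$. So
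$$t'(\alpha)=2^{-p},\qquad t'(\beta)=2^q,\qquad p,q\ge1.$$

Let $N$ consist of the elements of $\Gamma$ acting as the identity near $\overline z$. It is normalized by $t$. The orbital of $t$ ending at $\alpha$ and the orbital of $t$ beginning at $\beta$ both meet $B$. Lemmas 4.2 and 2.2(a) give $u,v\in N$ with fixed breakpoints $x<\alpha$ and $y>\beta$, respectively, such that
$$t^nx\to\alpha,\qquad t^{-n}y\to\beta\qquad(n\to\infty).$$

Choose $S$ containing $t,u,v$. Writing $|J|$ for the length of an interval, put
$$\lambda(g)=\log\frac{g'(\alpha)\,|z|}{|gz|},\qquad \mu(g)=\log\frac{g'(\beta)\,|z|}{|gz|}.$$
The function $\lambda$ is admissible. Fix $r>0$ as in Lemma 4.1.

**Step 1: the function $\sigma=q\lambda+p\mu$ is bounded.** If $k$ stabilizes $z$, then $(\log k'(\alpha),\log k'(\beta))$ is proportional to $(-p,q)$, since $K_z$ is cyclic. So $\sigma(gk)=\sigma(g)$, and $\sigma(g)$ depends only on $gz$.

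Also, $\sigma(sg)=\sigma(g)$ unless $gz$ contains a breakpoint of $s$. Only finitely many bridges contain breakpoints of generators. Considering the last change of $\sigma$ along a word, we see that $\sigma$ takes finitely many values.

**Step 2: there is $\varepsilon>0$ such that $N_r^-$ acts trivially on $[\alpha-\varepsilon,\alpha]$ and $N_r^+$ acts trivially on $[\beta,\beta+\varepsilon]$.** First, there is $\kappa>0$ such that, for every bridge $z'=(\alpha',\beta')$, every $s\in S$ is affine on each of the collars
$$[\alpha'-\kappa|z'|,\ \alpha']\qquad\text{and}\qquad[\beta',\ \beta'+\kappa|z'|].$$
Indeed, there are finitely many types of $C(z')$, so for small $\kappa$ the collars always lie in $C(z')$. All generators are affine on $C(z')$ except for finitely many $z'$. For those exceptions we decrease $\kappa$, using that $\alpha'$ and $\beta'$ are not dyadic.

Now let $g_i=s_i\cdots s_1$ satisfy $\lambda(g_i)\le r$ for all $i$, and let $\varepsilon\le2^{-r}\kappa|z|$. If $g_i$ is affine on $[\alpha-\varepsilon,\alpha]$, the image of this interval has length $g_i'(\alpha)\varepsilon\le\kappa|g_iz|$. The image thus lies in the left collar of $g_iz$, so $g_{i+1}$ is also affine on $[\alpha-\varepsilon,\alpha]$.

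By induction, every element of $N_r^-$ is affine on this interval, and hence is the identity there. By Step 1, the inequality $\lambda\ge-r$ gives an upper bound for $\mu$. So the same argument applies to $N_r^+$ at $\beta$.

**Step 3: the contradiction.** For $n>0$, put $u_n=t^nut^{-n}$ and $v_n=t^{-n}vt^n$. Read these words from right to left. Along the first we have $\lambda\ge0$, and along the second $\lambda\le0$. Hence $u_n\in N_r^+$ and $v_n\in N_r^-$.

Every nonzero power of $u_n$ has a breakpoint at $t^nx$, and every nonzero power of $v_n$ has one at $t^{-n}y$. For large $n$, these points lie in $(\alpha-\varepsilon,\alpha)$ and $(\beta,\beta+\varepsilon)$, respectively. By Step 2, the pair $u_n,v_n$ contradicts Lemma 4.1. ∎

The second obstruction extends the breakpoint argument of [Go, Theorem 4.4].

**Proposition 4.4.** *Suppose $t\in\Gamma$ fixes $y\in[0,1)$ with $t'(y^+)\ne1$. Let $x$ be a fixed breakpoint of some $u\in\Gamma$. Then some element of $\Gamma$ fixing $x$ is not the identity on any right neighbourhood of $y$.*

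*Proof.* Let $N$ consist of the elements acting as the identity on some right neighbourhood of $y$. It is normalized by $t$. Suppose that the stabilizer of $x$ lies in $N$; in particular $u\in N$.

Choose $S$ containing $t$ and $u$. The function $\lambda(g)=\log g'(y^+)$ is admissible. Fix $r>0$ as in Lemma 4.1. Replacing $t$ by its inverse if necessary, assume $p=\lambda(t)>0$.

By our supposition, $\lambda(g)$ depends only on $gx$. So there is $C$ such that $|\lambda(g)|\le C$ whenever $gx$ is a breakpoint of a generator. Since $\lambda(gt^n)=\lambda(g)+np$, the chain rule gives the following for every $n\in\mathbb Z$:
$$s_m\cdots s_1\text{ has a breakpoint at }t^nx\ \Longrightarrow\ |\lambda(s_i\cdots s_1)+np|\le C\text{ for some }i.\tag{4.1}$$

Take $n$ with $np>r+C$. By (4.1), no element of $N_r^+$ has a breakpoint at $t^nx$, and no element of $N_r^-$ has one at $t^{-n}x$.

Reading the words from right to left shows that $t^{-n}ut^n\in N_r^+$ and $t^nut^{-n}\in N_r^-$. Their nonzero powers have breakpoints at $t^{-n}x$ and $t^nx$, respectively. This contradicts Lemma 4.1. ∎

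## 5. Proofs of the main theorems

**Proposition 5.1.** *In the setting of §4, $H$ has no odd bridge and has finitely many orbits on $B^2$.*

*Proof.* By Proposition 4.3 there is no odd bridge, so §3 applies. Suppose there are infinitely many orbits on $B^2$. By Theorem 3.3, we can apply (Q3) to $\widehat H$ and obtain an interval $I=(a,b)$. It has two properties:

(i) some element of $\widehat H$ fixes $a$ with right slope different from $1$;

(ii) every $f\in\widehat H$ fixing a dyadic point $c\in I$ is the identity on a right neighbourhood of $a$.

Property (i) is immediate. For (ii), note that $f$ stabilizes $I$. Glue $f$ on $[0,c]$ to the identity on $[c,1]$. The resulting element has vector $(\log f'(a^+),0)$, which must be zero by (Q3).

We transfer these properties to $H$. There is no atom with $\hat z=[e,e']$ and $e\le a<e'$. Otherwise, choose a dyadic $c\in I$ with $c<e'$. An element of $F[\hat z]$ whose only orbital is $(e,c)$ would violate (ii).

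By (3.7), it follows that $\iota(B)$ accumulates at $a$ from the right. Put
$$y=\inf\{x\in B:\iota x>a\}.$$
This infimum is not attained, and for $x\in B$ we have $x\downarrow y$ if and only if $\iota x\downarrow a$.

Suppose $f\iota=\iota g$, with $f\in\widehat H$ and $g\in H$. If $f$ fixes $a$, then $g$ fixes $y$. Moreover, $f$ is the identity on a right neighbourhood of $a$ if and only if $g$ is the identity on a right neighbourhood of $y$. This is because an element of $F$ that fixes a sequence decreasing to a point is the identity just to the right of that point.

By (i), and since germs of $H$ are germs of $G$, some $t\in\Gamma$ fixes $y$ with $t'(y^+)\ne1$. The orbital of $t$ beginning at $y$ meets $B$. By Lemma 4.2 it contains a fixed breakpoint $x$ of an element of $\Gamma$. In particular $x\in B$. After conjugating by a power of $t$, we may assume $\iota x\in I$.

If $g\in G$ fixes $x$, then $\bar g$ fixes $\iota x$. By (ii), $g$ is the identity on a right neighbourhood of $y$. This contradicts Proposition 4.4. ∎

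**Proof of Theorem 2.** The implications (3)⇒(2)⇒(1) hold for all groups. Since $F$ has no non-abelian free subgroup, Proposition 5.1 with $\Gamma=H$ gives (1)⇒(4). Theorem 3.3 gives (4)⇒(6). Statement (Q2) and passage to a retract give (6)⇒(3).

By gluing, the orbit of an increasing tuple in $B$ is determined by the orbits of its consecutive pairs. This gives (4)⇔(5). ∎

**Proof of Theorem 1.** By (Q1) and Proposition 5.1, $\operatorname{Cl}(G)$ is finitely generated and satisfies condition (4) of Theorem 2. For the first assertion, take $\Gamma=G$. ∎

**Proof of Corollary 4.** If $B$ is finite, then $H$ fixes it pointwise, and $H=\bigoplus_zK_z$ is free abelian.

If $B$ is infinite, Theorem 2 and Ramsey's theorem give $c_0<\dots<c_4$ in $B$ such that all increasing pairs among them lie in one orbit. By gluing, there are $f,g\in H$ such that:

- $f$ is supported in $[c_0,c_3]$ and $f(c_1)=c_2$;
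- $g$ is supported in $[c_1,c_4]$ and $g(c_2)=c_3$.

We finish with the standard two-chain argument (see [KKL]). Put $w=gf$. Then $w(c_1)=c_3$ and $w^2(c_1)>c_3$, so $f$ commutes with $wgw^{-1}$ and $w^2gw^{-2}$. These are the two defining relations of $F$ in the generators $x_0=w^{-1}$ and $x_1=g^{-1}$. Also $fg(c_1)\ne gf(c_1)$. Every proper quotient of $F$ is abelian [CFP], so $\langle f,g\rangle\cong F$. ∎

**Example 5.2.** Choose $t\in F$ fixing $1/3$ and $2/3$, with no dyadic fixed point between them and exactly $k$ orbitals there. Let
$$H_k=\{f\in F: f\text{ agrees with a power of $t$ on }[1/3,2/3]\}.$$
This group is closed, because distinct powers of $t$ agree at no dyadic point of $[1/3,2/3]$. It is generated by $t$ and the copies of $F$ supported on $[0,a]$ and $[b,1]$, for dyadic $a$ just below $1/3$ and $b$ just above $2/3$.

The set $B$ consists of the dyadic points outside $(1/3,2/3)$, and $H_k$ has finitely many orbits on every $B^n$. The only gap is the bridge $(1/3,2/3)$. The fixed points of $t$ in its closure are alternately attracting and repelling, so the bridge is odd exactly when $k$ is odd.

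Thus $H_k$ is of type $F_\infty$ for even $k$, and is not of type $\mathrm{FP}_2$ for odd $k$.

## 6. The algorithm

**Proof of Theorem 3.** By (Q1) and (Q4), compute a finite symmetric generating set $S$ of $H=\operatorname{Cl}(G)$ and the core of $H$. Call an infinite word readable if all its prefixes are readable.

**Step 1: the set $B$ and its gaps.** Let $x<1$ be dyadic. Some $h\in H$ fixes $x$ with $h'(x^+)\ne1$ if and only if the expansion of $x$ ending in $0^\infty$ is readable. Indeed, if it is readable, two long prefixes lead to the same state and (Q4) supplies $h$. Conversely, such an $h$ prevents any prefix from leading to a leaf. The same holds on the left, with $1^\infty$.

By Lemma 2.1(c), membership in $B$ is therefore decidable. The midpoint of $[u]$ can lie in $B$ only if $u$ is readable, and then the answer depends only on the state of $u$. So we can also decide, from that state, whether the interior of $[u]$ meets $B$. In that case call $u$ *live*.

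For live $u$, find $\sup(B\cap\operatorname{int}[u])$ by greedy descent, as in [Go, §7.5]:

- if $u1$ is live, pass to $u1$;
- otherwise, if the midpoint of $[u]$ is in $B$, stop there;
- otherwise pass to $u0$.

The choice depends only on the state. So the process stops or becomes periodic, and yields an explicit rational number. Infima are found in the same way.

By cutting intervals into standard ones, we can now compute $\sup(B\cap[0,x))$ and $\inf(B\cap(x,1])$ for dyadic $x$. In particular, we can compute the gap containing a given dyadic $x\notin B$. Examining the midpoint of one interval $[u]$ for each state, we list one bridge $z$ for each type of $C(z)$.

**Step 2: stabilizers and orbits of bridges.** The left endpoint $\alpha=0.w_1w_2\ldots$ of a bridge is a non-dyadic rational with readable expansion. Consider the eventually periodic sequence
$$\xi_n(\alpha)=\bigl(\text{state of }w_1\cdots w_n,\ \ w_{n+1}w_{n+2}\cdots\bigr).$$
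By (Q4), an element of $H$ maps $\alpha$ to another such endpoint $\alpha'$ with slope $2^k$ if and only if $\xi_n(\alpha)=\xi_{n-k}(\alpha')$ for some $n$.

We can thus decide which listed bridges lie in the same orbit. For each we can find the least $p>0$ such that some $t\in H$ fixes $\alpha$ with slope $2^{-p}$. The elements involved are then found by enumerating $H$.

This $t$ generates $K_z$, and $z=(\alpha,\beta)$ is odd exactly when $t'(\beta)>1$. If some listed bridge is odd, answer "no", by Theorem 2.

**Step 3: generators of $\widehat H$.** Otherwise, all the choices in Lemma 3.1 can now be made explicitly. So $\ell$, the finite initial segments of $\prec$, and $\iota$ are computable.

For $s\in S$, the function $\ell\circ s-\ell$ is the sum of $d\circ s-d$ and a computable finite list of differences $\varphi_{sz}\circ s-\varphi_z$. In each difference, the series (3.5) come from two known elements $g_1,g_2$ with $g_1z_0=g_2z_0=z$. The element $g_1^{-1}g_2$ agrees with a computable power of $t$ on a computable neighbourhood of $\overline{z_0}$. So all terms of the series cancel except for a computable finite set.

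Using (3.1) and the proof of (3.2), we obtain $\ell\circ s-\ell$ explicitly as a step function. This gives the set $P$ of Lemma 3.2, and hence $Q'$, $Q$ and the element $\bar s$.

List the atoms whose left endpoint is $0$ or a breakpoint of a generator. By the chain rule, they meet every orbit of atoms. By (3.8), $\widehat H$ is generated by the elements $\bar s$ and the standard generators of $F[\hat z]$ for the listed atoms $z$.

**Step 4: the decision.** Use (Q2) to decide whether $\widehat H$ has finitely many orbits on $\mathcal D^2$. By Theorems 3.3 and 2, this holds exactly when $H$ is finitely presented.

If it holds, (Q2) gives a finite presentation of $\widehat H$. Step 1 and Lemma 2.2(a) tell us which listed atoms lie in $\mathcal A'$. Add relators killing $x_1\in F[\hat z]$ for those atoms, and killing both $x_0,x_1\in F[\hat z]$ for the other listed atoms. Words representing these elements are found by search. By (3.8) and (3.9), the result is a finite presentation of $H$. ∎
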